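\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\black}{\ \blacksquare}

\begin{document}

\title{COVERING UNIFORMLY SMOOTH SPACES BY BALLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no infinite-dimensional uniformly smooth Banach space, of any density, has a point-finite covering by closed balls of positive radius. This settles a question of Klee for closed balls in $\ell_p(\Gamma)$, $1<p<\infty$. Reflexivity is not enough: every separable Banach space has an equivalent rotund norm for which translates of the unit ball form a point-finite covering, and on the Hilbert space this norm can be taken $C^\infty$-smooth.
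\end{abstract}

\section{Introduction and statement of the main results}

Below, $X$ is a real infinite-dimensional Banach space, not necessarily separable. Unless otherwise stated, a {\it ball} is closed and has positive radius. A family of subsets of $X$ is a {\it covering} if its union is $X$, and it is {\it point-finite} if no point lies in infinitely many of its members. A point is {\it singular} for the family if each of its neighborhoods meets infinitely many members, and {\it regular} if it is not singular. A family without singular points is {\it locally finite}.

We are concerned with the following problem from \cite{FLZ}.

\begin{question}\label{question}
For which spaces $X$ is there a point-finite covering of $X$ by balls?
\end{question}

Its background is formed by two results on convex sets. Corson \cite{Cor} proved that a covering of a reflexive $X$ by bounded convex sets is never locally finite. Marchese and Zanco \cite{MZ} proved that every $X$ has a point-finite covering by bounded closed convex sets with nonempty interior. As for balls, Klee \cite{Kl} partitioned $\ell_1(\Gamma)$ into balls of radius $1$ when $|\Gamma|^{\aleph_0}=|\Gamma|$, and asked whether $\ell_p(\Gamma)$, $1<p<\infty$, has a point-finite covering by closed balls or by open balls \cite[Question 2.6]{Kl}. Fonf and Zanco \cite{FZ2} showed that closed balls cannot do this in the separable Hilbert space. Their result has been extended twice.

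\begin{theorem} {\rm (Fonf, Levin and Zanco \cite{FLZ})}\label{flz}
A separable space $X$ that is uniformly rotund and uniformly smooth has no point-finite covering by balls.
\end{theorem}

\begin{theorem} {\rm (De Bernardi \cite{DB})}\label{db}
Let $X$ be uniformly rotund and uniformly smooth. Then $X$ has no point-finite covering by open balls. If ${\rm dens}(X)<2^{\aleph_0}$, then it has no point-finite covering by balls each of which is open or closed.
\end{theorem}

The case of larger density was left open in \cite{DB}, and the question for closed balls in $\ell_2(2^{\aleph_0})$ is Problem 6.3 of \cite{DRS}. We remove both the restriction on the density and the rotundity assumption. Only an asymptotic consequence of uniform smoothness is needed. Call a sequence $\{v_j\}$ of unit vectors {\it central} if $\liminf_j\|v_j-z\|\ge1$ for every $z\in X$, and consider the following property.

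\medskip

(S) {\it For every $\gamma>0$ there is $\delta>0$ such that $\limsup_j\|v_j-z\|\le1+\gamma\|z\|$ whenever $\{v_j\}$ is central and $\|z\|\le\delta$.}

\begin{theorem} {\rm (Main result)}\label{goal}
No uniformly smooth space $X$ has a point-finite covering by balls. More generally, no reflexive space $X$ with property {\rm (S)} has such a covering.
\end{theorem}

\begin{corollary}\label{Lp}
Let $1<p<\infty$. No infinite-dimensional space $L^p(\mu)$, in particular no Hilbert space and no $\ell_p(\Gamma)$, has a point-finite covering by balls. The same holds for infinite-dimensional closed subspaces of $\ell_p$-sums of finite-dimensional spaces.
\end{corollary}

The last class contains spaces such as $(\sum_n\ell_1^n)_{\ell_2}$, which are not rotund, not smooth and not superreflexive. Theorem \ref{goal} also contains the result of \cite{DSV} that uniformly smooth spaces have no star-finite covering by balls.

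In view of Corson's theorem, one would like to prove Theorem \ref{goal} for all reflexive spaces. Whether some reflexive space has a point-finite covering by balls is asked in \cite[Section 6]{DRS}. It turns out that, among separable spaces, there is no isomorphic obstruction at all.

\begin{theorem}\label{renorm}
Every separable space $X$ has an equivalent rotund norm for which $X$ admits a point-finite covering by balls of radius $1$. If the original norm is $C^k$-smooth away from the origin, $1\le k\le\infty$, then the new norm can be taken $C^k$-smooth as well.
\end{theorem}

Thus Theorem \ref{flz} fails for a rotund $C^\infty$-smooth renorming of $\ell_2$. It is also essential in Theorem \ref{goal} that all the balls be closed. The next statement shows that, when open and closed balls are mixed, the bound on the density in Theorem \ref{db} is sharp.

\begin{proposition}\label{mixed}
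Let $1<p<\infty$ and let $\Gamma$ be an infinite set with $|\Gamma|^{\aleph_0}=|\Gamma|$. Then $\ell_p(\Gamma)$ has a point-finite covering consisting of closed balls of radius $1$ and open balls of radius $2$.
\end{proposition}

These results do not give a full isometric answer to Question \ref{question}. In particular, we do not know whether uniform rotundity alone excludes point-finite coverings by balls.

The proofs of Theorems \ref{flz} and \ref{db} work with a countable family of balls. Uniform rotundity is used there to trim the balls so that all singular points lie on spheres, and then Baire's theorem leads to a local form of Corson's theorem. We keep the last two ingredients, but we do not trim. Instead we show that the points at which large balls accumulate can be avoided by a small perturbation of any continuous image of a simplex. We then prove a version of Corson's theorem that tolerates such an exceptional set.

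\medskip

We write $B(x,r)$ for the ball with center $x$ and radius $r$, and $r(B)$ for the radius of a ball $B$. The standard $n$-simplex, with vertices $e_0,\dots,e_n$ and barycentric coordinates $t_0,\dots,t_n$, is denoted by $\Delta_n$. We put $\Delta_n^i=\{t\in\Delta_n:t_i=0\}$ and identify $\Delta_n$ with $\Delta_{n+1}^{n+1}$. The space $C(\Delta_n,X)$ of continuous maps carries the supremum norm.

\section{Proof of the main result}

Uniformly smooth spaces are reflexive, and so are the spaces in Corollary \ref{Lp}. By the following Fact, it is enough to prove the second assertion of Theorem \ref{goal}.

\begin{fact}\label{F1}
Uniformly smooth spaces have property {\rm (S)}. So do closed subspaces of $\ell_p$-sums of finite-dimensional spaces, $1<p<\infty$.
\end{fact}

{\bf Proof.} Let $\{v_j\}$ be central. If $X$ is uniformly smooth, for every $\gamma>0$ there is $\delta>0$ such that $\|v+z\|+\|v-z\|\le2+\gamma\|z\|$ when $\|v\|=1$ and $\|z\|\le\delta$. Since $\liminf_j\|v_j+z\|\ge1$, (S) follows.

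In the second case, $\|y_j+z\|^p-\|y_j\|^p\to\|z\|^p$ for every weakly null sequence $\{y_j\}$. If a subsequence of $\{v_j\}$ converges weakly to $v$, then along it $\|v_j-v\|^p\to1-\|v\|^p$, and centrality forces $v=0$. So $\{v_j\}$ is weakly null and $\|v_j-z\|\to(1+\|z\|^p)^{1/p}\le1+\|z\|^p$. $\black$

\bigskip

Call a set $Z\subset X$ {\it negligible} if, for every $d\ge0$, the maps whose range misses $Z$ are dense in $C(\Delta_d,X)$. For closed sets this is the familiar notion of a $Z$-set from infinite-dimensional topology. The case $d=0$ shows that a negligible set has dense complement. The maps missing a given closed set form an open subset of $C(\Delta_d,X)$. Hence, by Baire's theorem, a countable union of closed negligible sets is negligible.

Given a family $\B$ of balls and $r>0$, put
$$\B_r=\{B\in\B:r(B)\ge r\},\qquad A_r=\{x\in X:x\mbox{ is singular for }\B_r\}.$$
The set $A_r$ is closed. The next Lemma says that the part of a simplex lying near $A_1$ can be pushed into balls that have not been used before. It is the only place where (S) is needed.

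\begin{lemma}\label{push}
Let $X$ have property {\rm (S)}, let $\B$ be a point-finite family of balls and let $\F\subset\B$ be finite. Then the maps $g$ such that
$$g(\Delta_d)\cap A_1\subset\bigcup_{B\in\B\setminus\F}\Int B$$
are dense in $C(\Delta_d,X)$.
\end{lemma}

{\bf Proof.} First let $x\in A_1$. There are distinct balls $B_j=B(c_j,r_j)\in\B_1\setminus\F$ with $0<\varepsilon_j:=\dist(x,B_j)\to0$. Put $v_j=(c_j-x)/\|c_j-x\|$. Then
\begin{equation}\label{inner}
B\bigl(x+(1+\varepsilon_j)v_j,1\bigr)\subset B_j .
\end{equation}
For each $z$, the point $x+z$ lies in only finitely many $B_j$, so $\|(1+\varepsilon_j)v_j-z\|>1$ for large $j$. Thus $\{v_j\}$ is central.

Now fix $h\in C(\Delta_d,X)$. Put $\kappa=1/(2d+2)$ and $\gamma=\kappa^{d+1}/8$, and let $\delta$ correspond to $\gamma$ in (S). Take any $0<\tau\le\min\{1/2,\delta/10\}$. We find a map $g$ as required with $\|g-h\|\le\tau$.

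Triangulate $\Delta_d$ so finely that $h$ oscillates by at most $\tau$ on each simplex, and pass to the barycentric subdivision. Each vertex $w$ of the subdivision is the barycenter of a simplex of the first triangulation, whose dimension we call the {\it color} $c(w)\in\{0,\dots,d\}$. The vertices of any simplex of the subdivision have different colors. Let $\{\lambda_w\}$ be the barycentric coordinate functions of the subdivision.

Call $w$ {\it active} if there is $x_w\in A_1$ with $\|h(w)-x_w\|<3\tau$, and fix such a point. To the active vertices, taken in order of nondecreasing color, we assign unit vectors $v_w$. All sums below run over active vertices. When $w$ is reached, the map
$$z_w(t)=h(t)-x_w+\sum_{c(u)<c(w)}\tau\kappa^{c(u)}\lambda_u(t)v_u$$
is already defined. The image $L_w$ of the closed star of $w$ under $z_w$ is a compact subset of $B(0,5\tau)$. Let $\{v_j\}$ be the central sequence found above for $x=x_w$. For $z\in L_w$ and $0\le a\le1/2$, property (S) applied to $z/(1-a)$ gives
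$$\limsup_j\|(1-a)v_j-z\|\le1-a+5\gamma\tau .$$
The functions $(a,z)\mapsto\|(1-a)v_j-z\|$ are equi-Lipschitz and $[0,1/2]\times L_w$ is compact. So, taking one large $j$, we obtain a unit vector $v_w$, a number $0<\varepsilon_w<\gamma\tau$ and a ball $B_w\in\B\setminus\F$ that satisfy (\ref{inner}) with $x=x_w$, and also
\begin{equation}\label{flat}
\|(1-a)v_w-z\|\le1-a+6\gamma\tau\qquad(z\in L_w,\ 0\le a\le1/2).
\end{equation}

Define $g=h+\sum_w\tau\kappa^{c(w)}\lambda_wv_w$. Clearly $\|g-h\|\le\tau$. Suppose that $g(t)\in A_1$. Choose a vertex $w$ with $\lambda_w(t)\ge1/(d+1)=2\kappa$, and let $c=c(w)$. This vertex is active, because $\|h(w)-g(t)\|\le2\tau$. For every other vertex $u$ of color $c$ we have $\lambda_u(t)=0$. Hence
$$g(t)=x_w+z_w(t)+av_w+b,$$
where $a=\tau\kappa^c\lambda_w(t)\in[2\tau\kappa^{c+1},1/2]$ and the contribution $b$ of the higher colors satisfies $\|b\|\le\tau\kappa^{c+1}$. By (\ref{flat}),
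$$\|x_w+(1+\varepsilon_w)v_w-g(t)\|\le1-a+7\gamma\tau+\|b\|\le1-\tau\kappa^{d+1}+7\gamma\tau<1 .$$
By (\ref{inner}), $g(t)\in\Int B_w$. $\black$

\begin{proposition}\label{negligible}
If $X$ has property {\rm (S)} and $\B$ is a point-finite family of balls, then $A_r$ is negligible for every $r>0$.
\end{proposition}

{\bf Proof.} After a homothety we may assume $r=1$. Fix $d$. Let $O_k$ be the set of all $h\in C(\Delta_d,X)$ such that each point of $h(\Delta_d)\cap A_1$ is interior to at least $k$ members of $\B$. This condition says that the range of $h$ misses a certain closed set, so $O_k$ is open. Also, $O_0=C(\Delta_d,X)$.

Let $h\in O_k$. By compactness there is a finite $\F\subset\B$ such that each point of $h(\Delta_d)\cap A_1$ is interior to at least $k$ members of $\F$. The same is true for all maps close to $h$. By Lemma \ref{push}, $h$ is a limit of elements of $O_{k+1}$.

So every $O_k$ is open and dense, and $\bigcap_kO_k$ is dense. Since $\B$ is point-finite, the range of a map in this intersection misses $A_1$. $\black$

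\bigskip

We turn to the topological part of the argument. It uses a standard consequence of the separation theorem.

\begin{fact}\label{F2}
If a compact set $L\subset X$ misses a finite union $K$ of closed convex sets, then $L+Y$ misses $K$ for some closed subspace $Y$ of finite codimension.
\end{fact}

{\bf Proof.} For each of the convex sets, cover $L$ by finitely many open half-spaces that miss it. Let $Y$ be the intersection of the kernels of all the functionals involved. $\black$

\bigskip

The next Proposition is a variant of Corson's theorem; compare \cite[Lemma 2.5]{FLZ}, and also \cite{FZ1}, where finite-dimensional compact sets take the place of neighborhoods. Like Corson's theorem, it rests on Brouwer's theorem. We use the latter in the form of the KKM lemma \cite{KKM}: {\it closed sets $F_0,\dots,F_n\subset\Delta_n$ have a common point provided that each face ${\rm conv}\{e_i:i\in I\}$ is contained in $\bigcup_{i\in I}F_i$.}

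\begin{proposition}\label{corson}
Let $X$ be reflexive and let $\C$ be a family of closed convex subsets of $X$. Let $D$ be a ball, $Z$ a negligible set and $K$ a finite, possibly empty, union of closed convex sets. Assume that

{\rm (i)} every point of $D\setminus(Z\cup K)$ is regular for $\C$ and lies in some member of $\C$;

{\rm (ii)} there is $y\in D\setminus(Z\cup K)$ such that all members of $\C$ containing $y$ are contained in $\Int D$.

Then $\C$ is not point-finite.
\end{proposition}

{\bf Proof.} We construct maps $h_n\in C(\Delta_n,X)$ and pairwise disjoint finite families $\C_n\subset\C$ such that, with $U_n=D\cap\bigcup\C_n$,

\medskip
(a) $h_n(e_0)\in\Int D$, and $h_n(\Delta_n)$ misses $Z$ and $K\cap D$;

(b) every member of $\C$ that meets $h_n(\Delta_n)\cap D$ belongs to $\C_0\cup\dots\cup\C_n$;

(c) $h_n(\Delta_n^i)\cap U_i=\emptyset$ for $0\le i\le n$.
\medskip

Let $h_0(e_0)=y$ and let $\C_0$ consist of the members containing $y$. Note that $\Delta_0^0=\emptyset$ and $U_0\subset\Int D$.

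Suppose that step $n$ is complete. By (a) and (i), the compact set $h_n(\Delta_n)\cap D$ consists of regular points. The members of $\C$ are closed, so by (b) this set has an open neighborhood $V$ that meets only members of $\C_0\cup\dots\cup\C_n$. By Fact \ref{F2} there is $v\ne0$ such that $h_n(\Delta_n)+\R v$ misses $K\cap D$ and $h_n(\Delta_n^i)+\R v$ misses $U_i$ for each $i\le n$. Define $g\in C(\Delta_{n+1},X)$ by
$$g\bigl((1-s)t+se_{n+1}\bigr)=\min\{1,2-2s\}\,h_n(t)+sv\qquad(t\in\Delta_n,\ 0\le s\le1).$$
Replacing $v$ by a large multiple, we may assume that this point is outside $D$ whenever $s\ge1/2$. For $s\le1/2$ it belongs to $h_n(t)+\R v$. Therefore

\medskip
$g(e_0)\in\Int D$ and $g(\Delta_{n+1})$ misses $K\cap D$;

$g(\Delta_{n+1}^i)$ misses $U_i$ for $i\le n$;

$g(\Delta_{n+1}^{n+1})$ misses $D\setminus V$.
\medskip

These conditions are open in $C(\Delta_{n+1},X)$. So there is a map $h_{n+1}$ that satisfies them and whose range misses $Z$. By (i), the compact set $h_{n+1}(\Delta_{n+1})\cap D$ meets only finitely many members of $\C$. Let $\C_{n+1}$ consist of those among them that are not in $\C_0\cup\dots\cup\C_n$. They miss $V$, which gives (c) for $i=n+1$. This completes the construction.

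Fix $n\ge1$. The compact set $T=\{t\in\Delta_n:h_n(t)\notin\Int D\}$ does not contain $e_0$, so there is $\eta>0$ with $\max_{i\ge1}t_i\ge\eta$ on $T$. Put
$$F_0=h_n^{-1}(U_0),\qquad F_i=h_n^{-1}(U_i)\cup\{t\in T:t_i\ge\eta\}\quad(1\le i\le n).$$
These closed sets cover $\Delta_n$, by (a), (b) and (i). By (c), $F_i$ misses $\Delta_n^i$, so the hypothesis of the KKM lemma holds. Let $t$ be a common point of $F_0,\dots,F_n$. Since $U_0\subset\Int D$, we have $t\notin T$, and hence $h_n(t)\in U_0\cap\dots\cap U_n$.

Each $U_n$ is weakly compact, so some point belongs to all of them. That point lies in a member of each of the disjoint families $\C_n$. $\black$

\bigskip

It remains to deal with the accumulation of small balls.

\bigskip

{\bf Proof of Theorem \ref{goal}.} Let $X$ be reflexive with property (S), and suppose that $\B$ is a point-finite covering of $X$ by balls. By Proposition \ref{negligible}, the set $Z=\bigcup_{r>0}A_r=\bigcup_nA_{1/n}$ is negligible. Let $E_r$ be the closure of $\bigcup\B_r$, so that $E_r=A_r\cup\bigcup\B_r$. We keep only the balls in
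$$\C=\{B\in\B:B\not\subset E_{2r(B)}\}.$$

The family $\C$ covers $X\setminus Z$. Indeed, if $x\notin Z$ and $B$ has the largest radius among the members of $\B$ containing $x$, then $x\notin E_{2r(B)}$. Moreover,
\begin{equation}\label{private}
\mbox{each $B\in\C$ contains a point $y\notin Z\cup E_{2r(B)}$,}
\end{equation}
because $B\setminus E_{2r(B)}$ has nonempty interior and $X\setminus Z$ is dense.

Let $S$ be the closed set of all $x$ such that every neighborhood of $x$ contains a member of $\C$. Every point $x\notin S\cup Z$ is regular for $\C$. To see this, choose $\varepsilon>0$ such that $B(x,\varepsilon)$ contains no member of $\C$. Then the members that meet $B(x,\varepsilon/2)$ belong to $\B_{\varepsilon/4}$, and $x\notin A_{\varepsilon/4}$.

If $S=\emptyset$, take any $y\notin Z$ and a ball $D$ whose interior contains all the members of $\C$ that contain $y$. Proposition \ref{corson}, with $K=\emptyset$, gives a contradiction.

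Let $S\ne\emptyset$. The closed sets $E_{1/n}$ cover $X$. By Baire's theorem there are $r>0$ and an open set $W$ with $\emptyset\ne S\cap W\subset E_r$. If $S\cap W\subset A_r$, put $K=\emptyset$. Otherwise, shrink $W$ around a point of $(S\cap W)\setminus A_r$ so that it meets only finitely many members of $\B_r$, and let $K$ be their union. In both cases
$$\emptyset\ne S\cap W\subset Z\cup K\qquad\mbox{and}\qquad K\subset E_r .$$
Choose $x\in S\cap W$ and $0<\rho<r$ with $D=B(x,\rho)\subset W$. Then condition (i) of Proposition \ref{corson} holds.

Since $x\in S$, some $B\in\C$ is contained in $B(x,\rho/10)$. Let $y\in B$ be given by (\ref{private}). We have $2r(B)\le\rho/5<r$, so $y\notin E_r$ and in particular $y\notin K$. Every member of $\B$ containing $y$ has radius less than $2r(B)$, and so it lies in $B(x,\rho/2)$. Thus (ii) holds too. By Proposition \ref{corson}, $\C$ is not point-finite, a contradiction. $\black$

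\section{Proofs of the existence results}

In the proof of Theorem \ref{renorm} we first cover $X$ by thin convex sets. We then design a unit ball that contains a translate of each of them close to its boundary.

Let $X$ be separable. Fix a dense sequence $\{z_i\}$ in $X$ and functionals $\varphi_n$ of norm at most one with $\limsup_n|\varphi_n(x)|=\|x\|$ for all $x$. (Repeat each term of a norming sequence infinitely often.)

\begin{fact}\label{F3}
There is a biorthogonal system $\{x_k,x_k^*\}_{k\ge1}$ such that $\|x_k\|=1$, $\|x_k^*\|\le3$, $x_k^*\to0$ weak$^*$, and $\varphi_n(x_k)=0$ for $n\le k$.
\end{fact}

{\bf Proof.} At step $k$, let $G$ be the span of $x_1,\dots,x_{k-1},z_1,\dots,z_k$, and let $Y$ be the intersection of the kernels of $x_1^*,\dots,x_{k-1}^*,\varphi_1,\dots,\varphi_k$. The unit sphere of $Y$ contains a $1$-separated sequence and $\dim G<\infty$. So there is a unit vector $x_k\in Y$ with $\dist(x_k,G)\ge1/3$. Choose $x_k^*$ of norm at most $3$, vanishing on $G$, with $x_k^*(x_k)=1$. The bounded sequence $\{x_k^*\}$ vanishes eventually at each $z_i$, so it is weak$^*$ null. $\black$

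\bigskip

Put $\eta=10^{-2}$, $\rho=10^{-5}$, $\delta(m)=2^{-m}\rho$, and
$$u_n=x_{2n},\qquad f_n=x_{2n}^*+\eta\varphi_n,\qquad q=\sup_n|f_n|,\qquad q_m=\max_{n\le m}|f_n| .$$
Then $\|f_n\|\le4$ and $f_n(u_n)=q(u_n)=1$. Since $\limsup_n|f_n(x)|=\eta\|x\|$, we have $\eta\|x\|\le q(x)\le4\|x\|$. Let
$$V_m=\{y:\|y\|\le\eta,\ q_m(y)\le\delta(m)\}.$$

The following Lemma produces the thin sets. To each of them it attaches a half-space that keeps it away from the points where it might contribute to an accumulation.

\begin{lemma}\label{cells}
There are points $a_\nu\in X$, integers $1\le n_\nu\le m_\nu$ with $m_\nu\to\infty$, and signs $s_\nu$ $(\nu\in\mathbb N)$ such that

{\rm (i)} the sets $a_\nu+V_{m_\nu}$ cover $X$;

{\rm (ii)} there are no $x\in X$ and infinite $N\subset\mathbb N$ for which $q_{m_\nu}(x-a_\nu)\to0$ along $N$ and $s_\nu f_{n_\nu}(x-a_\nu)\le3\delta(m_\nu)$ for all $\nu\in N$.
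\end{lemma}

{\bf Proof.} For $x\in X$, let $i(x)$ be the least $i$ with $q(x-z_i)\le\rho$. Let $m(x)$ be the least $m\ge i(x)$ such that
\begin{equation}\label{level}
q_m(x-z_l)>\rho+3\delta(m)\qquad\mbox{for all }l<i(x).
\end{equation}
It exists because $q_m$ increases to $q$ and $\delta(m)\to0$. For $i\le m$, the set $\{x:i(x)=i,\ m(x)=m\}$ has norm-diameter at most $2\rho/\eta<\eta$. Split it into finitely many parts of $q_m$-diameter at most $\delta(m)$. Enumerate all the nonempty parts so obtained, and pick a point $a_\nu$ in the $\nu$-th one. Put $i_\nu=i(a_\nu)$ and $m_\nu=m(a_\nu)$. Then (i) holds. Each value of $m$ occurs only finitely often, so $m_\nu\to\infty$.

If $m_\nu=i_\nu$, put $n_\nu=s_\nu=1$. If $m_\nu>i_\nu$, the minimality of $m_\nu$ gives $l_\nu<i_\nu$ with
\begin{equation}\label{near}
q_{m_\nu-1}(a_\nu-z_{l_\nu})\le\rho+3\delta(m_\nu-1),
\end{equation}
and by (\ref{level}) we can choose $n_\nu\le m_\nu$ and $s_\nu$ with
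\begin{equation}\label{far}
s_\nu f_{n_\nu}(z_{l_\nu}-a_\nu)>\rho+3\delta(m_\nu).
\end{equation}

Suppose that $x$ and $N$ violate (ii). Choose $i$ with $q(x-z_i)<\rho$. If $i_\nu>i$, then (\ref{level}) yields $q_{m_\nu}(x-a_\nu)>\rho-q(x-z_i)$. This can happen for only finitely many $\nu\in N$. So, passing to an infinite subset of $N$, we may assume that $i_\nu\le i<m_\nu$ and that $l_\nu=l$ is constant. Letting $\nu\to\infty$ in (\ref{near}), we get $q(x-z_l)\le\rho$. But (\ref{far}) and the assumption on $x$ give $s_\nu f_{n_\nu}(z_l-x)>\rho$, a contradiction. $\black$

\bigskip

Next we cover each thin set by three of its halves. For each $\nu$ choose two odd indices $k,k'\ge m_\nu$, all these indices being distinct, so large that $|x_k^*(a_\nu)|+|x_{k'}^*(a_\nu)|\le1/\nu$. Consider the three pairs $(g,w)\in X^*\times X$ given by
$$\bigl(x_k^*,\ x_k-\tfrac12x_{k'}\bigr),\qquad\bigl(x_{k'}^*,\ x_{k'}-\tfrac12x_k\bigr),\qquad\bigl(-x_k^*-x_{k'}^*,\ -\tfrac12x_k-\tfrac12x_{k'}\bigr).$$
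Enumerate all these pairs as $(g_j,w_j)$. From now on $a_j,m_j,n_j,s_j$ denote the data of the index $\nu$ from which the $j$-th pair arises, and $\delta_j=\delta(m_j)$. We have $\|g_j\|\le6$, $\|w_j\|\le3/2$, $g_j\to0$ weak$^*$, $g_j(a_j)\to0$, and
$$g_j(w_j)=1,\qquad|g_j(w_i)|\le\tfrac12\ \ (i\ne j),\qquad g_j(u_n)=0,\qquad q_{m_j}(w_j)=0 .$$
Put
$$p_j=s_j(1-3\delta_j)u_{n_j}+w_j,\qquad P_j=p_j+\{y\in V_{m_j}:g_j(y)\le0\}.$$
Then $\|p_j\|\le5/2$, $P_j\subset B(0,3)$, $g_j(p_j)=1$ and $s_jf_{n_j}(p_j)=1-3\delta_j$. The three functionals belonging to one $\nu$ add up to zero, so at any point at least one of them is nonpositive. Hence, by Lemma \ref{cells}(i),
\begin{equation}\label{cover}
X=\bigcup_j(a_j-p_j+P_j).
\end{equation}

We can now define the norm. It is obtained from a locally finite sum of smooth convex functions, a standard device in smooth renorming (see \cite{HJ}).

\begin{lemma}\label{norm}
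There is an equivalent rotund norm on $X$ whose unit ball $C$ contains every $P_j$ and satisfies, for all $y\in C$ and all $j$,
\begin{equation}\label{outer}
q(y)\le1,\qquad g_j(y-p_j)+\eta\,q_{m_j}(y-p_j)\le\delta_j .
\end{equation}
This norm is $C^k$-smooth if the original one is.
\end{lemma}

{\bf Proof.} Let $Q(y)=10^{-3}\rho\sum_n2^{-n}f_n(y)^2$. This is a continuous positive definite quadratic form, and $Q\le\rho$ on $B(0,7)$. Let $\mathcal H$ consist of the following strictly convex functions of $y$:

\medskip
(0) $\|y\|^2/25+Q(y)$;

(1) $sf_n(y)+Q(y-su_n)$, for $n\ge1$ and $s=\pm1$;

(2) $g_j(\sigma y)+\eta sf_n(\sigma y-p_j)+\delta_j(Q(y)-1)$, for $j\ge1$, $n\le m_j$ and $s,\sigma=\pm1$.
\medskip

Put $b_h=0.9$ for $h$ of type (0) or (1), and $b_h=1-\delta_j/2>0.9$ for $h$ of type (2). Choose convex $C^\infty$ functions $\psi_h$ on $\R$, depending only on $b_h$, that vanish on $(-\infty,b_h]$, increase strictly on $[b_h,\infty)$ and satisfy $\psi_h(1)=1$. On $\Omega=\Int B(0,6)$ define
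$$\Phi=\sum_{h\in\mathcal H}\psi_h\circ h,\qquad C=\{y\in\Omega:\Phi(y)\le1\}.$$

Let $y\in\Omega$. We have $\limsup_n|f_n(y)|\le6\eta$, $g_j(y)\to0$ and $\eta|f_n(\pm y-p_j)|\le0.34$. Hence $h(y)\le1/2$ for all but finitely many $h\in\mathcal H$. The members of $\mathcal H$ are equi-Lipschitz on $\Omega$, so the sum is locally finite. Thus $\Phi$ is continuous, convex and even, and $\Phi(0)=0$.

On $C$, every $h\in\mathcal H$ is at most $1$. Type (0) gives $C\subset B(0,5)$, so $C$ is the unit ball of an equivalent norm, and $\Phi=1$ on its boundary. Types (1) and (2), together with $Q\ge0$, give (\ref{outer}).

If $y\ne y'$ belong to $C$ and their midpoint $z$ had $\Phi(z)=1$, then $h(z)>b_h$ for some $h$. The strict convexity of $h$ and the strict monotonicity of $\psi_h$ would give $\Phi(z)<(\Phi(y)+\Phi(y'))/2\le1$, which is absurd. So the norm is rotund. If the original norm is $C^k$-smooth, then so is $\Phi$, since the term of type (0) vanishes near the origin. On the boundary of $C$, convexity gives $\Phi'(y)y\ge\Phi(y)-\Phi(0)=1$. By the implicit function theorem the new norm is $C^k$-smooth.

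It remains to show that $\Phi(y)<1$ for $y\in P_i$. The function of type (0) is less than $0.9$ at $y$.

Consider a function $h$ of type (2). If $j=i$ and $\sigma=1$, then
$$h(y)\le1+\eta\delta_i+\delta_i(\rho-1)\le b_h .$$
Otherwise $g_j(\sigma y)\le1/2+6\eta$ and $|f_n(\sigma y-p_j)|\le22$, so $h(y)\le0.78<b_h$.

Consider a function $h$ of type (1). If $n\ne n_i$, then $x_{2n}^*(p_i)=0$, so $h(y)\le3\eta+4\eta+\rho<b_h$. If $n=n_i$ and $s=-s_i$, then $h(y)\le\rho$. Finally, let $n=n_i$ and $s=s_i$. Then $sf_n(y)\le1-2\delta_i$, $q_{m_i}(y-su_n)\le4\delta_i$ and $q(y-su_n)\le16$. Therefore
$$Q(y-su_n)\le10^{-3}\rho\,(16\delta_i^2+256\cdot2^{-m_i})\le\delta_i ,$$
and $h(y)<1$.

So at most one term of $\Phi(y)$ is nonzero, and that term is less than $1$. $\black$

\bigskip

{\bf Proof of Theorem \ref{renorm}.} Take the norm of Lemma \ref{norm}. By (\ref{cover}), the balls $B_j=a_j-p_j+C$ cover $X$. Suppose that a point $x$ lies in $B_j$ for infinitely many $j$. For these $j$, apply (\ref{outer}) to $y=x-a_j+p_j$. We obtain
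$$s_jf_{n_j}(x-a_j)\le3\delta_j,\qquad\eta\,q_{m_j}(x-a_j)\le\delta_j-g_j(x)+g_j(a_j)\longrightarrow0 .$$
Only three indices $j$ arise from each $\nu$, so this contradicts Lemma \ref{cells}(ii). $\black$

\bigskip

The last proof adapts Klee's transfinite construction \cite{Kl}. Each closed ball is accompanied by an open ball that contains all of it but one point.

\bigskip

{\bf Proof of Proposition \ref{mixed}.} Let $\kappa=|\Gamma|$ and enumerate $\ell_p(\Gamma)$ as $\{y_\alpha\}_{\alpha<\kappa}$. At step $\alpha$, do nothing if $y_\alpha$ is already covered. Otherwise choose a coordinate $\gamma_\alpha\in\Gamma$, not used before, with $y_\alpha(\gamma_\alpha)=0$, and let $v_\alpha$ be the corresponding unit vector. Add to the family the two balls
$$B_\alpha=B(y_\alpha+v_\alpha,1),\qquad O_\alpha=\Int B(y_\alpha+2v_\alpha,2).$$
By rotundity, $B_\alpha\setminus O_\alpha=\{y_\alpha\}$. In the end we have a covering.

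Suppose that $x\in B_\alpha\cup O_\alpha$ for $\alpha=\alpha_1<\alpha_2<\cdots$. For these $\alpha$,
$$\|x-y_\alpha\|^p\le2^p+|x(\gamma_\alpha)|^p-|x(\gamma_\alpha)-2|^p .$$
Since $x(\gamma_{\alpha_n})\to0$, it follows that $y_{\alpha_n}\to x$. For $n>k$ we have $y_{\alpha_n}\notin O_{\alpha_k}$, and so $x\notin O_{\alpha_k}$. Hence $x=y_{\alpha_k}$ for every $k$, which is impossible. $\black$

\begin{thebibliography}{KKM}

\bibitem[Cor]{Cor} H. H. Corson, {\it Collections of convex sets which cover a Banach space}, Fund. Math. 49 (1961), 143--145.

\bibitem[DB]{DB} C. A. De Bernardi, {\it A note on point-finite coverings by balls}, Proc. Amer. Math. Soc. 149 (2021), 3417--3424.

\bibitem[DRS]{DRS} C. A. De Bernardi, T. Russo and J. Somaglia, {\it Lattice tilings of Hilbert spaces}, arXiv:2505.04267.

\bibitem[DSV]{DSV} C. A. De Bernardi, J. Somaglia and L. Vesel\'y, {\it Star-finite coverings of Banach spaces}, arXiv:2002.04308.

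\bibitem[FLZ]{FLZ} V. P. Fonf, M. Levin and C. Zanco, {\it Covering $L^p$ spaces by balls}, J. Geom. Anal. 24 (2014), 1891--1897.

\bibitem[FZ1]{FZ1} V. P. Fonf and C. Zanco, {\it Finitely locally finite coverings of Banach spaces}, J. Math. Anal. Appl. 350 (2009), 640--650.

\bibitem[FZ2]{FZ2} V. P. Fonf and C. Zanco, {\it Covering the unit sphere of certain Banach spaces by sequences of slices and balls}, Canad. Math. Bull. 57 (2014), 42--50.

\bibitem[HJ]{HJ} P. H\'ajek and M. Johanis, {\it Smooth Analysis in Banach Spaces}, De Gruyter, Berlin, 2014.

\bibitem[Kl]{Kl} V. Klee, {\it Dispersed Chebyshev sets and coverings by balls}, Math. Ann. 257 (1981), 251--260.

\bibitem[KKM]{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, {\it Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. 14 (1929), 132--137.

\bibitem[MZ]{MZ} A. Marchese and C. Zanco, {\it On a question by Corson about point-finite coverings}, Israel J. Math. 189 (2012), 55--63.

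\end{thebibliography}

\end{document}
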